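\documentclass[12pt,onecolumn,journal,draftclsnofoot]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\newcommand{\he}{\mathrm{H}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\zeros}{\bm{0}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\va}{\bm{a}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vt}{\bm{t}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mG}{\bm{G}}
\newcommand{\mH}{\bm{H}}
\newcommand{\mK}{\bm{K}}
\newcommand{\mM}{\bm{M}}
\newcommand{\mS}{\bm{S}}
\newcommand{\mT}{\bm{T}}
\newcommand{\mU}{\bm{U}}
\newcommand{\mL}{\bm{\Lambda}}
\newcommand{\xs}{\vx_{\mathrm{S}}}
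\newcommand{\xr}{\vx_{\mathrm{R}}}
\newcommand{\yr}{\vy_{\mathrm{R}}}
\newcommand{\yd}{\vy_{\mathrm{D}}}
\newcommand{\nr}{\vn_{\mathrm{R}}}
\newcommand{\nd}{\vn_{\mathrm{D}}}
\newcommand{\Hsr}{\mH_{\mathrm{SR}}}
\newcommand{\Hsd}{\mH_{\mathrm{SD}}}
\newcommand{\Hrd}{\mH_{\mathrm{RD}}}
\newcommand{\Ks}{\mK_{\mathrm{S}}}
\newcommand{\Kr}{\mK_{\mathrm{R}}}
\newcommand{\Ns}{N_{\mathrm{S}}}
\newcommand{\Nr}{N_{\mathrm{R}}}
\newcommand{\PS}{P_{\mathrm{S}}}
\newcommand{\PR}{P_{\mathrm{R}}}
\newcommand{\rpdf}{R_{\mathrm{PDF}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{A Short Proof of Gaussian Optimality for\\
Partial Decode-and-Forward in the\\
MIMO Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the input distribution that maximizes the partial
decode-and-forward (PDF) rate of the Gaussian multiple-input multiple-output
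(MIMO) relay channel. Gerdes, Hellings, Weiland, and Utschick showed that this
distribution can be taken to be jointly proper complex Gaussian. Their argument
treats aligned channels through the optimality conditions of a nonconvex program
and reaches general channels by perturbation and a limit. We give a short,
self-contained proof that covers all channel matrices at once. Given any input
distribution, we pass to Gaussian inputs with the same second moments and choose
coordinates in which the estimation errors of the relay and of the destination
are both uncorrelated. Each coordinate is assigned to the receiver that estimates
it better. The first PDF rate term then equals the mutual information of a single
enhanced receiver, and the data processing inequality shows that the original
distribution cannot exceed it. The enhanced receiver is a known construction from
the wiretap channel. Beyond basic properties of entropy, the proof needs only the
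spectral theorem.
\end{abstract}

\section{Introduction}

In the Gaussian multiple-input multiple-output (MIMO) relay channel, a source
communicates with a destination over a direct link and through a relay, and each
of the three terminals may have several antennas. Relay channels were introduced
by van der Meulen~\cite{vdM71}, and the basic coding schemes are due to Cover and
El Gamal~\cite{CEG79}. In \emph{decode-and-forward} (DF), the relay recovers the
whole message. In \emph{partial decode-and-forward} (PDF), it recovers only a
part, and the rest travels over the direct link. With multiple antennas, this
freedom matters: PDF can exceed both DF and direct transmission by an arbitrarily
large amount, and its gap to capacity is bounded in terms of the numbers of
antennas~\cite{JK15}.

For DF and for the cut-set bound, Gaussian inputs are optimal because they
maximize entropy~\cite{WZH05}. The PDF rate contains a conditional entropy with a
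negative sign, so that this reasoning does not apply directly. Early work
therefore assumed Gaussian inputs~\cite{LVH08}, and proper signals were shown to
be the best among those~\cite{HGWU14}. Optimality among all distributions was
established by Gerdes, Hellings, Weiland, and Utschick~\cite{GHWU14,GHWU15}. The
proof in~\cite{GHWU14} starts with aligned channels, for which the two channel
matrices leaving the source are identities. It decomposes the Gaussian rate
maximization, writes down the Karush--Kuhn--Tucker (KKT) conditions of a
nonconvex subproblem, and turns the Lagrangian multipliers into an
\emph{enhanced channel} in the manner of~\cite{WSS06,LS09}. Earlier results on
degraded relay channels and on DF then supply the converse. General channels are
handled by padding and perturbing the channel matrices and passing to a limit.

The subproblem in question also arises for the MIMO wiretap channel, where
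Bustin, Liu, Poor, and Shamai~\cite{BLPS09} solved it by constructing an enhanced
channel explicitly from generalized eigenvalues; see~\cite{KKK15} for a
linear-algebraic derivation of the solution. Hellings, Gest, Wiegart, and
Utschick~\cite[Theorem~2]{HGWU19} carried this construction over to PDF in order
to compute optimal covariance matrices. Theirs is the work closest to ours. It
takes the optimality of Gaussian inputs from~\cite{GHWU15}, and its construction
requires a nonsingular innovation covariance matrix.

In this paper, we show that the explicit construction can be made to prove the
optimality of Gaussian inputs, and that this removes most of the original
argument. The enhanced channel and the resulting rate formula are those
of~\cite{BLPS09,HGWU19}. We add three observations. First, one may fix an
arbitrary input distribution and only then build the enhanced channel, from the
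second moments of that distribution. Second, after whitening the input, the only
matrices to be inverted are of the form $\id+\mH^{\he}\mH$, so that singular
channels and covariances need no separate treatment. Third, achievability follows
from the chain rule once the auxiliary variable is chosen as a subset of suitable
coordinates. No result of the papers above is used in the proofs, which occupy
Sections~\ref{sec:innovation} and~\ref{sec:general}.

\emph{Notation:} We write $\mA^{\he}$, $\mA^{+}$, and $|\mA|$ for the conjugate
transpose, the pseudoinverse, and the determinant of $\mA$. The symbol $\succeq$
denotes the positive semidefinite order, and $\mA^{1/2}$ is the positive
semidefinite square root of $\mA\succeq\zeros$. The zero-mean proper complex
Gaussian distribution with covariance matrix $\mA$ is $\CN(\zeros,\mA)$. Mutual
information and differential entropy are denoted by $I$ and $h$, and a vector
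without entries has entropy zero.

\section{System Model}

The source sends $\xs\in\mathbb{C}^{\Ns}$, the relay sends
$\xr\in\mathbb{C}^{\Nr}$, and the relay and the destination observe
\begin{equation}\label{eq:model}
\begin{aligned}
\yr &= \Hsr\xs+\nr,\\
\yd &= \Hsd\xs+\Hrd\xr+\nd .
\end{aligned}
\end{equation}
The channel matrices are fixed and known, and their dimensions and ranks are
arbitrary. The noise vectors $\nr$ and $\nd$ are zero-mean proper complex
Gaussian with nonsingular covariance matrices, and they are independent of each
other and of the inputs. Multiplying an output by an invertible matrix changes no
mutual information, so we take both noise covariance matrices to be $\id$. The
inputs are subject to
\begin{equation}\label{eq:power}
\E[\xs^{\he}\xs]\le\PS,\qquad \E[\xr^{\he}\xr]\le\PR .
\end{equation}

\section{Partial Decode-and-Forward (PDF)}

Let the auxiliary variable $\vu$ stand for the part of the message that the relay
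recovers. The PDF rate is~\cite[Theorem~7]{CEG79}, \cite[Section~9.4.1]{Kra07}
\begin{equation}\label{eq:pdf}
\rpdf=\sup\,\min\{R_1,R_2\},
\end{equation}
where
\begin{equation}
R_1=I(\vu;\yr|\xr)+I(\xs;\yd|\vu,\xr),\qquad R_2=I(\xs,\xr;\yd).
\end{equation}
The supremum runs over all distributions of $(\vu,\xs,\xr)$ that
satisfy~\eqref{eq:power} and for which
$\vu\leftrightarrow(\xs,\xr)\leftrightarrow(\yr,\yd)$ is a Markov chain.
Equivalently, the noise is independent of $(\vu,\xs,\xr)$. The alphabet of $\vu$
may be any standard Borel space.

Besides the chain rule and the data processing inequality, we use two textbook
facts. The first is the maximum entropy bound~\cite{NM93}: if
$\vn\sim\CN(\zeros,\id)$ is independent of a vector $\vx$ with finite second
moments, then
\begin{equation}\label{eq:maxent}
h(\mH\vx+\vn)-h(\vn)\le\log\bigl|\id+\mH\E[\vx\vx^{\he}]\mH^{\he}\bigr|,
\end{equation}
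with equality if $\vx$ is zero-mean proper complex Gaussian. The second is that
for independent $\vw\sim\CN(\zeros,\id)$ and $\vn\sim\CN(\zeros,\id)$, the
conditional distribution of $\vw$ given $\mH\vw+\vn$ is proper complex Gaussian
with covariance matrix
\begin{equation}\label{eq:posterior}
\Cov(\vw\,|\,\mH\vw+\vn)=(\id+\mH^{\he}\mH)^{-1}.
\end{equation}
The term $R_2$ is settled by~\eqref{eq:maxent}, so the work lies in $R_1$.

\section{Innovation Channel}\label{sec:innovation}

Both summands of $R_1$ are conditioned on $\xr$, and anything that is a function
of $\xr$ can be subtracted from the outputs. We first study the channel that
remains. Its name follows the terminology of~\cite{HGWU14}.

\begin{definition}
The innovation channel associated with~\eqref{eq:model} has the input
$\vx\in\mathbb{C}^{\Ns}$ and the outputs
\begin{equation}
\vy_1=\Hsr\vx+\nr,\qquad \vy_2=\Hsd\vx+\nd .
\end{equation}
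\end{definition}

For an $\Ns\times\Ns$ matrix $\mS\succeq\zeros$, put
\begin{equation}
\mH_1=\Hsr\mS^{1/2},\qquad \mH_2=\Hsd\mS^{1/2},\qquad
\mG_i=\id+\mH_i^{\he}\mH_i\quad(i=1,2).
\end{equation}
Both $\mG_i$ are positive definite. Write
$\mG_1^{-1/2}\mG_2\mG_1^{-1/2}=\mU\mL\mU^{\he}$ with $\mU$ unitary and
$\mL=\diag(\lambda_k)$, $\lambda_k>0$. The invertible matrix
$\mT=\mU^{\he}\mG_1^{1/2}$ then satisfies
\begin{equation}\label{eq:diag}
\mG_1=\mT^{\he}\mT,\qquad \mG_2=\mT^{\he}\mL\mT .
\end{equation}
Define
\begin{equation}\label{eq:f}
f(\mS)=\log|\mG_1|+\sum_{k}\log\max\{1,\lambda_k\}.
\end{equation}
Square roots and eigenvalues depend continuously on the matrix, so $f$ is
continuous on the set of all $\mS\succeq\zeros$.

\begin{theorem}\label{thm:innovation}
Let $\mS\succeq\zeros$. For every $(\vt,\vu,\vx)$ that is independent of the
noise and satisfies $\E[\vx\vx^{\he}]=\mS$,
\begin{equation}\label{eq:bound}
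I(\vu;\vy_1|\vt)+I(\vx;\vy_2|\vu,\vt)\le f(\mS).
\end{equation}
Equality holds for constant $\vt$ and some zero-mean jointly proper complex
Gaussian pair $(\vu,\vx)$ with $\E[\vx\vx^{\he}]=\mS$.
\end{theorem}

\begin{proof}
\emph{Achievability:} Let $\vw\sim\CN(\zeros,\id)$, $\vx=\mS^{1/2}\vw$, and
$\vz=\mT\vw$. By~\eqref{eq:posterior} and~\eqref{eq:diag},
\begin{equation}\label{eq:errors}
\Cov(\vz|\vy_1)=\mT\mG_1^{-1}\mT^{\he}=\id,\qquad
\Cov(\vz|\vy_2)=\mT\mG_2^{-1}\mT^{\he}=\mL^{-1}.
\end{equation}
Thus the entries of $\vz$ are independent given either output. Let $\vu$ consist
of the entries $z_k$ with $\lambda_k\le1$, and let $\vv$ consist of the others.
Since $\vx$ is a function of $(\vu,\vv)$ and $\vy_2$ depends on $(\vu,\vv)$ only
through $\vx$, we have $I(\vx;\vy_2|\vu)=I(\vv;\vy_2|\vu)$. Hence
\begin{align*}
I(\vu;\vy_1)+I(\vx;\vy_2|\vu)
&=h(\vu)-h(\vu|\vy_1)+h(\vv|\vu)-h(\vv|\vu,\vy_2)\\
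&=h(\vz)-h(\vu|\vy_1)-h(\vv|\vy_2)\\
&=\log|\mT\mT^{\he}|+\sum_{k:\,\lambda_k>1}\log\lambda_k=f(\mS).
\end{align*}

\emph{Converse:} The vector $\vx$ lies in the range of $\mS$ almost surely, so
$\vw=(\mS^{1/2})^{+}\vx$ satisfies $\vx=\mS^{1/2}\vw$ and
$\E[\vw\vw^{\he}]\preceq\id$. Let
\begin{equation}\label{eq:G0}
\mG_0=\mT^{\he}\diag\bigl(\max\{1,\lambda_k\}\bigr)\mT .
\end{equation}
By~\eqref{eq:diag}, $\log|\mG_0|=f(\mS)$ and $\mG_0\succeq\mG_i\succeq\id$ for
$i=1,2$. Define an enhanced receiver by
\begin{equation}
\vy_0=\mH_0\vw+\vn_0,\qquad \mH_0=(\mG_0-\id)^{1/2},
\end{equation}
where $\vn_0\sim\CN(\zeros,\id)$ is independent of $(\vt,\vu,\vw)$.

Both outputs can be simulated from $\vy_0$. Indeed, $\mG_i\preceq\mG_0$ says that
$\|\mH_i\vc\|\le\|\mH_0\vc\|$ for all $\vc$. The map $\mH_0\vc\mapsto\mH_i\vc$,
extended by zero on the orthogonal complement of the range of $\mH_0$, is
therefore a matrix $\mM_i$ of norm at most one with $\mM_i\mH_0=\mH_i$. Adding
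independent $\CN(\zeros,\id-\mM_i\mM_i^{\he})$ noise to $\mM_i\vy_0$ gives
$\mH_i\vw$ plus white noise, which has the same joint distribution with
$(\vt,\vu,\vw)$ as $\vy_i$. Data processing, the chain rule,
and~\eqref{eq:maxent} now yield
\begin{align*}
I(\vu;\vy_1|\vt)+I(\vx;\vy_2|\vu,\vt)
&\le I(\vu;\vy_0|\vt)+I(\vw;\vy_0|\vu,\vt)\\
&=h(\vy_0|\vt)-h(\vn_0)\\
&\le h(\vy_0)-h(\vn_0)\\
&\le\log|\id+\mH_0\mH_0^{\he}|=\log|\mG_0|=f(\mS).\qedhere
\end{align*}
\end{proof}

\section{General Gaussian MIMO Relay Channel}\label{sec:general}

It remains to split the source input into a cooperative part and an innovation.
Let $\mathcal{P}$ be the set of pairs $(\mS,\mK)$ of positive semidefinite
matrices of sizes $\Ns$ and $\Ns+\Nr$ such that
\begin{equation}
\tr(\mS)+\tr(\Ks)\le\PS,\qquad \tr(\Kr)\le\PR,
\end{equation}
where $\Ks$ and $\Kr$ are the diagonal blocks of $\mK$ of sizes $\Ns$ and $\Nr$.
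With $\mH=[\Hsd,\Hrd]$, put
\begin{equation}
g(\mS,\mK)=\log\bigl|\id+\Hsd\mS\Hsd^{\he}+\mH\mK\mH^{\he}\bigr|.
\end{equation}

\begin{theorem}\label{thm:general}
For every Gaussian MIMO relay channel, the supremum in~\eqref{eq:pdf} is attained
by a zero-mean jointly proper complex Gaussian triple $(\vu,\xs,\xr)$, and
\begin{equation}\label{eq:formula}
\rpdf=\max_{(\mS,\mK)\in\mathcal{P}}\min\{f(\mS),\,g(\mS,\mK)\}.
\end{equation}
\end{theorem}

\begin{proof}
The maximum in~\eqref{eq:formula} exists because $\mathcal{P}$ is compact and $f$
and $g$ are continuous.

\emph{Achievability:} Let $(\mS,\mK)\in\mathcal{P}$, and let $(\vu',\vx)$ be the
Gaussian pair that Theorem~\ref{thm:innovation} provides for $\mS$. Draw
$(\va,\xr)\sim\CN(\zeros,\mK)$ independently of it, and set $\xs=\va+\vx$ and
$\vu=(\va,\vu')$. This triple is jointly proper complex Gaussian and
satisfies~\eqref{eq:power}. By~\eqref{eq:maxent}, $R_2=g(\mS,\mK)$. By the chain
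rule,
\begin{align*}
R_1&\ge I(\vu';\yr|\va,\xr)+I(\xs;\yd|\vu',\va,\xr)\\
&=I(\vu';\vy_1)+I(\vx;\vy_2|\vu')=f(\mS).
\end{align*}

\emph{Converse:} Let $(\vu,\xs,\xr)$ be any triple admitted in~\eqref{eq:pdf}.
Write $\xs=\va+\vx$, where
$\va=\E[\xs\xr^{\he}]\,\E[\xr\xr^{\he}]^{+}\xr$ is the linear least squares
estimate of $\xs$ from $\xr$. Let $\mS$ and $\mK$ be the second moment matrices
of $\vx$ and of $(\va,\xr)$. The error $\vx$ is orthogonal to $(\va,\xr)$.
Therefore $(\mS,\mK)\in\mathcal{P}$, and~\eqref{eq:maxent} gives
$R_2\le g(\mS,\mK)$. Since $\va$ is a function of $\xr$, we may subtract the
contributions of $\va$ and $\xr$ from both outputs in $R_1$.
Theorem~\ref{thm:innovation} with $\vt=\xr$ then gives
\[
R_1=I(\vu;\vy_1|\xr)+I(\vx;\vy_2|\vu,\xr)\le f(\mS).
\]
So no triple exceeds the right-hand side of~\eqref{eq:formula}, and the Gaussian
triple built from a maximizing pair $(\mS,\mK)$ attains it.
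\end{proof}

\section{Discussion}

Theorem~\ref{thm:general} contains the main result of~\cite{GHWU14}, namely its
Theorem~2, and hence also the aligned case. We close by comparing the proofs and
recording some consequences.

\subsection{Comments on the Proof of Theorem~\ref{thm:innovation}}

The idea of enhancing the relay's observation until the destination's is a
degraded version of it appears in~\cite{GHWU14}. There, the enhanced channel
comes from the multipliers at a maximizer of a nonconvex problem, and it is
expressed through noise covariance matrices, which is why the channel has to be
aligned first. The matrix~\eqref{eq:G0} requires no maximizer and makes sense for
all channel matrices. Thus the KKT conditions, the aligned case, the perturbation,
and the limit all disappear. Moreover, each enhanced receiver only has to bound
$R_1$ for the distribution from which it was built, so we never maximize the rate
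of an enhanced relay channel.

For nonsingular $\mS$, the function $f$, the matrix $\mG_0$ in unwhitened form,
and the degradedness bound all occur in~\cite[Theorem~2]{HGWU19} and its proof,
where they serve to optimize over Gaussian inputs. The converse above shows that
neither Gaussianity nor nonsingularity is needed, nor independence of the
innovation and $\xr$. On the achievability side, \eqref{eq:errors} replaces the
projection matrix and the determinant identities used there.

Another route to~\eqref{eq:bound} would be to invoke the extremal inequality
of~\cite{LV07} or the wiretap converse of~\cite{LS09}. This would move the
difficulty into the proofs of those results, and we use neither.

\subsection{Interpretation of the Diagonalization}

By~\eqref{eq:errors}, the relay estimates $z_k$ with error variance $1$ and the
destination with error variance $1/\lambda_k$. The relay decodes exactly those
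coordinates for which it is at least as accurate as the destination. For the same
Gaussian input, the enhanced receiver has the error covariance matrix
$\mT\mG_0^{-1}\mT^{\he}=\diag(\min\{1,1/\lambda_k\})$, so it matches the better
receiver in every coordinate. This explains why the two bounds meet. The links do
not have to split into parallel subchannels, and the entries of $\vz$ may be
correlated a priori. Only the two error covariance matrices need to be diagonal,
and this can always be arranged. The same pair of matrices $\mG_1,\mG_2$ underlies
the layered wiretap schemes of~\cite{KKK15}.

\subsection{Evaluation of $\rpdf$}

In~\cite{GHWU14}, the optimal inputs are written as $\xs=\vq+\mA\xr+\vv$ and
$\vu=\vq+\mA\xr$ with independent Gaussian $\vq$, $\vv$, and $\xr$. Our maximizer
can be brought into this form. Given a zero-mean jointly proper complex Gaussian
triple, let $\hat{\vu}=\E[\xs|\vu,\xr]$ and $\vv=\xs-\hat{\vu}$, so that $\vv$ is
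independent of $(\vu,\xr)$. The rates depend on $\vu$ only through
$h(\yr|\vu,\xr)=h(\Hsr\vv+\nr)$ and $h(\yd|\vu,\xr)=h(\Hsd\vv+\nd)$, and these do
not change when $\vu$ is replaced by $\hat{\vu}$. It remains to set
$\mA\xr=\E[\hat{\vu}|\xr]$ and $\vq=\hat{\vu}-\mA\xr$.

Theorem~\ref{thm:innovation} also shows that $f$ is concave. Let $\vt$ select the
optimal pair for $\mS'$ with probability $\alpha$ and the optimal pair for $\mS''$
otherwise. Then~\eqref{eq:bound} reads
\begin{equation}
\alpha f(\mS')+(1-\alpha)f(\mS'')\le f\bigl(\alpha\mS'+(1-\alpha)\mS''\bigr).
\end{equation}
Since $g$ is concave and $\mathcal{P}$ is convex, \eqref{eq:formula} is a convex
program. In~\cite[Theorem~1]{HGWU19}, this was obtained by Lagrangian duality under
the additional constraint $\mS\succeq\varepsilon\id$ with $\varepsilon>0$.

\subsection{Generalizations}

The two halves of the proof of Theorem~\ref{thm:general} turn any triple into a
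Gaussian one with the same joint second moment matrix $\mK+\diag(\mS,\zeros)$ of
$(\xs,\xr)$, and neither $R_1$ nor $R_2$ decreases. Gaussian inputs therefore
suffice under any constraint on this matrix, and the maximum is attained whenever
the constraint set is nonempty and compact. The proofs also apply to real-valued
channels, with transposes in place of conjugate transposes and a factor $1/2$ in
front of each logarithm. Stacking real and imaginary parts then covers improper
complex Gaussian noise whose real covariance matrix is nonsingular, in which case
the optimal Gaussian inputs may be improper. These are the extensions noted
in~\cite{GHWU14}.

\end{document}
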